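\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}

\title[Homogeneous nearly K\"ahler manifolds: a short proof]{A short proof of the classification of homogeneous nearly K\"ahler manifolds}
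\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez D\'avila and Mart\'{\i}n Cabrera classified the simply connected homogeneous strict nearly K\"ahler manifolds, matching four holonomy types with the $3$-symmetric spaces of Wolf and Gray. Their proof starts from the structure theorem of Nagy and the six-dimensional classification of Butruille, and continues with computations in root systems. Here we give a direct proof which depends on none of these. Its key step is that the holonomy representation of an irreducible strict nearly K\"ahler manifold splits according to a partition of the number $3$. The argument includes a short proof of the Wolf--Gray conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wolf and Gray \cite{WG} conjectured that a homogeneous strict nearly K\"ahler manifold is always a $3$-symmetric space with its canonical almost complex structure. Nagy \cite{N2} reduced the conjecture to dimension six, and Butruille \cite{Bu,Bu1} settled that case. Nagy also sorted the irreducible homogeneous examples by the holonomy representation of the minimal connection. As adjusted by Gonz\'alez D\'avila and Mart\'{\i}n Cabrera \cite{GM}, his classes are the following (the terminology is recalled in Section \ref{sec:prel}).
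\begin{enumerate}
\item[(i)] \emph{NK Type I}: the representation is real irreducible, and in dimension six the manifold is $S^6=\mathrm G_2/\SU(3)$.
\item[(ii)] \emph{NK Type II}: the representation is complex irreducible, and $\mathrm TM=\mathcal E\oplus J\mathcal E$ for a parallel distribution $\mathcal E$.
\item[(iii)] \emph{NK Type III}: the torsion is special algebraic, and the horizontal distribution is complex reducible.
\item[(iv)] \emph{NK Type IV}: the torsion is special algebraic, the horizontal distribution is real irreducible, and the canonical fibration has a symmetric base.
\end{enumerate}
The main result of \cite{GM} identifies these classes with types of $3$-symmetric spaces, which we list in Section \ref{sec:three}. The purpose of the present paper is to give a short proof of it.

\begin{theorem}\label{main}
Every simply connected homogeneous strict nearly K\"ahler manifold is a Riemannian product of compact irreducible $3$-symmetric spaces, each with its canonical almost complex structure and a multiple of its standard metric. Each factor belongs to exactly one of the four classes above, and it is of
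\begin{enumerate}
\item[{\rm (i)}] NK Type I if and only if it is of Type $A_3IV$ or is $\Spin(8)/[\SU(3)/\mathbb Z_3]$;
\item[{\rm (ii)}] NK Type II if and only if it is of Type $C_3$ or is $\Spin(8)/\mathrm G_2$;
\item[{\rm (iii)}] NK Type III if and only if it is of Type $A_3II$;
\item[{\rm (iv)}] NK Type IV if and only if it is of Type $A_3III$.
\end{enumerate}
\end{theorem}

The earlier proof has three parts. Nagy's reduction uses Riemannian foliations, Berger's holonomy theorem, a theorem of Cleyton and Swann \cite{CS}, and the classification of homogeneous positive quaternionic K\"ahler manifolds. Butruille lists the possible six-dimensional coset spaces and examines each of them, using Hitchin's stable forms on $S^3\times S^3$. Finally, the isotropy representations are analysed in \cite{GM} with explicit root vectors.

We use none of these results. Besides textbook material, we quote only the basic facts (a)--(d) of Section \ref{sec:prel} and the list of automorphisms of order three, from which the types in the statement take their names. The first Bianchi identity shows that the holonomy representation has at most three irreducible summands (Proposition \ref{partition}). If there are two or three, a closed $2$-form produces the symmetry of order three (Proposition \ref{reducible}). If there is one, the second Bianchi identity produces it, except in dimension six (Proposition \ref{irreducible}), where a single bracket computation suffices (Proposition \ref{six}). The type is then read off from the centre of the isotropy algebra.

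Several ingredients come from earlier work. It was Nagy who applied the first Bianchi identity to a parallel splitting \cite[\S3]{N2}, and the three patterns of Proposition \ref{partition} occur in \cite{N2} and \cite[\S3]{GM}; our derivation of them appears to be new. The closed $2$-form is the K\"ahler form of \cite[Proposition 4.3]{N2}, and we treat it by the classical method of Borel \cite{Bo}. For flag manifolds, the conjecture was proved with roots by San Martin and Silva \cite{SS}. Proposition \ref{irreducible} is known from \cite{CS} and \cite[Corollary 3.1]{N2} (see also \cite{MS}), and the strategy of deducing $\nb\,\Rb=0$ from the Bianchi identities goes back to Berger. We avoid any classification of representations by means of two classical facts on prolongations \cite{GQS,KNa}, whose proofs are included. Proposition \ref{six} is Butruille's theorem, and the first step of our computation on $S^3\times S^3$ is also his.

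\section{Preliminaries}\label{sec:prel}

Let $(M^{2n},g=\langle\cdot,\cdot\rangle,J)$ be a connected almost Hermitian manifold with Levi-Civita connection $\nabla$. It is \emph{nearly K\"ahler} if $(\nabla_XJ)X=0$ for all $X$, \emph{strict} if $\nabla_XJ\ne0$ for all $X\neq0$, and \emph{homogeneous} if its holomorphic isometries act transitively. We call it \emph{irreducible} if it is so as a Riemannian manifold. The \emph{minimal connection} of a nearly K\"ahler manifold is
\[
\nb_XY=\nabla_XY+\tfrac12T(X,Y),\qquad T(X,Y)=-J(\nabla_XJ)Y .
\]
It preserves $g$ and $J$, and its torsion is $T$. Let $R$ and $\Rb$ be the curvatures of $\nabla$ and $\nb$, with the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The following facts are standard; see \cite{G1,Kir} for (a)--(c) and \cite[Theorem 1.1]{N1} for (d).
\begin{enumerate}
\item[(a)] $\tau(X,Y,Z)=\langle T(X,Y),Z\rangle$ is a $3$-form, $T(JX,Y)=-JT(X,Y)$, and $\nb T=0$.
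\item[(b)] $\langle\Rb(X,Y)Z,W\rangle=\langle\Rb(Z,W)X,Y\rangle$.
\item[(c)] $\|T(X,Y)\|^2=\langle R(X,Y)JX,JY\rangle-\langle R(X,Y)X,Y\rangle$.
\item[(d)] If $M$ is complete and strict, it has positive Ricci curvature and is compact.
\end{enumerate}

Fix $o\in M$, extend all tensors complex multilinearly, and put $V=\mathrm T^{1,0}_oM$, with the Hermitian product $\langle X,\bar Y\rangle$. For a subspace $U\subset V$ we write $U_\R=(U\oplus\bar U)\cap\mathrm T_oM$. Since $\Rb(Z,W)$ preserves $V$, (a) and (b) give
\begin{equation}\label{types}
T(V,V)\subset\bar V,\qquad T(V,\bar V)=0,\qquad \Rb(V,V)=\Rb(\bar V,\bar V)=0 .
\end{equation}
The Bianchi identities of a connection with parallel torsion \cite[III, Theorem 5.3]{KN} are
\[
\cyc\Rb(X,Y)Z=\cyc T(T(X,Y),Z),\qquad \cyc\big\{(\nb_X\Rb)(Y,Z)+\Rb(T(X,Y),Z)\big\}=0,
\]
where $\cyc$ is the cyclic sum. For $X,Y,Z\in V$ they therefore give
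\begin{align}
\Rb(Y,\bar Z)X-\Rb(X,\bar Z)Y&=T(T(X,Y),\bar Z),\label{B1}\\
(\nb_X\Rb)(Y,\bar Z)&=(\nb_Y\Rb)(X,\bar Z).\label{B2}
\end{align}
We also recall that a $\nb$-parallel $2$-form $\beta$ satisfies
\begin{equation}\label{dbeta}
d\beta(X,Y,Z)=\cyc\beta(T(X,Y),Z).
\end{equation}

A strict nearly K\"ahler manifold has \emph{special algebraic torsion} if there is an orthogonal, $J$-stable, $\nb$-parallel splitting $\mathrm TM=\mathcal V\oplus\mathcal H$ with $T(\mathcal V,\mathcal V)=0$ and $T(\mathcal H,\mathcal H)=\mathcal V$. Then $\mathcal H$ is the \emph{horizontal distribution}, and the \emph{canonical fibration} is the Riemannian submersion whose fibres are the leaves of $\mathcal V$.

Put $\Theta=e^{2\pi J/3}=-\frac12+\frac{\sqrt3}2J$ on $\mathrm T_oM$. A homogeneous almost Hermitian manifold is a Riemannian \emph{$3$-symmetric space} with \emph{canonical almost complex structure} $J$ precisely when $\Theta$ is the differential of a holomorphic isometry fixing $o$ \cite{G}. In that case we simply say that $M$ is $3$-symmetric.

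\begin{lemma}\label{deRham}
The de Rham factors of a simply connected homogeneous strict nearly K\"ahler manifold are compact, irreducible, homogeneous and strict nearly K\"ahler.
\end{lemma}

\begin{proof}
By (d) the manifold is compact, so there is no Euclidean factor. Let $D_1,\dots,D_r$ be the de Rham distributions. For $i\neq j$ we have $R(D_i,D_j)=0$, and so $T(D_i,D_j)=0$ by (c). By strictness, $D_i$ consists exactly of the vectors $X$ with $T(X,D_j)=0$ for all $j\ne i$. Hence $D_i$ is $J$-stable, and $J|_{D_i}$ is $\nabla$-parallel along the other factors. So each factor is strict nearly K\"ahler. The identity component of the group of holomorphic isometries preserves every $D_i$, and thus acts transitively on every factor.
\end{proof}

\section{Irreducible nearly K\"ahler manifolds}

In this section $M$ is complete, simply connected, irreducible and strict nearly K\"ahler; homogeneity is not needed. Let $\h_0\subset\uu(V)$ be the holonomy algebra of $\nb$. It annihilates $T$, and the holonomy group is connected. Invariance and irreducibility of subspaces of $V$ refer to $\h_0$.

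\begin{lemma}\label{split}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] If a subspace $D\subset\mathrm T_oM$ satisfies $T(D,D^\perp)=0$, then $D=0$ or $D^\perp=0$.
\item[{\rm (ii)}] If $S$ is a Hermitian endomorphism of $V$ such that $\tau(X,Y,SZ)$ is alternating in $X,Y,Z\in V$, then $S$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\tau$ is alternating, each $T(X,\cdot)$ preserves $D$ and $D^\perp$. For $A\in\h_0$, $Y\in D$ and $Z\in D^\perp$, the vector $T(AY,Z)=-T(Y,AZ)$ thus lies in $D^\perp\cap D=0$. By strictness, the $D^\perp$-component of $AY$ vanishes. So $D$ extends to a $\nb$-parallel distribution. Being preserved by every $T(X,\cdot)$, it is also $\nabla$-parallel, and the claim follows.

(ii) We have $\tau(X,SY,Z)=\tau(X,Y,SZ)$, so $T(Y,Z)=0$ when $Y$ and $Z$ lie in different eigenspaces of $S$. Apply (i) to $U_\R$, where $U$ is an eigenspace.
\end{proof}

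\begin{proposition}\label{partition}
Let $U\neq0$ be an invariant subspace of $V$, with orthogonal projection $P$. There is a number $c(U)\in\{1,2,3\}$ such that, on $V$,
\begin{equation}\label{cU}
\tau(PX,Y,Z)+\tau(X,PY,Z)+\tau(X,Y,PZ)=c(U)\,\tau(X,Y,Z).
\end{equation}
If $V=V_1\oplus\dots\oplus V_s$ is an orthogonal decomposition into irreducible subspaces, the numbers $c(V_i)$ form one of the partitions $(3)$, $(1,2)$, $(1,1,1)$ of $3$.
\end{proposition}

\begin{proof}
Let $X,Y,Z,W\in U\cup U^\perp$. By \eqref{B1},
\[
\langle T(X,Y),\overline{T(Z,W)}\rangle=\langle\Rb(Y,\bar Z)X,\bar W\rangle-\langle\Rb(X,\bar Z)Y,\bar W\rangle .
\]
The first term on the right vanishes unless $X,W$ lie in the same summand and, by (b), $Y,Z$ do too. The second term behaves in the same way, with $X$ and $Y$ exchanged. For $k=0,1,2$, let $E_k\subset V$ be spanned by the vectors $\overline{T(X,Y)}$ for which exactly $k$ of $X,Y$ lie in $U$. We have shown that the $E_k$ are mutually orthogonal, and by strictness they span $V$.

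Let $N$ be the Hermitian endomorphism equal to $k$ on $E_k$. Then
\[
\tau(PX,Y,Z)+\tau(X,PY,Z)=\tau(X,Y,NZ)\qquad(X,Y,Z\in V).
\]
So the left side of \eqref{cU}, which is alternating, equals $\tau(X,Y,(N+P)Z)$. By Lemma \ref{split}(ii), $N+P$ is a scalar $c(U)$.

Equation \eqref{cU} says that, if $X,Y,Z\in U\cup U^\perp$ and $\tau(X,Y,Z)\ne0$, then exactly $c(U)$ of the three vectors lie in $U$. By strictness there is such a triple with $X\in U$, so $c(U)\in\{1,2,3\}$. Finally, $c$ is additive on orthogonal sums and $c(V)=3$.
\end{proof}

To deal with the case $s=1$ we need a lemma from the theory of prolongations.

\begin{lemma}\label{prolong}
Let $\h\subset\mathfrak{gl}(V)$ be the complexification of a subalgebra $\h_0\subset\uu(V)$, and suppose that $\h$ has no element of rank one. If $F:V\to V$ is a homogeneous cubic polynomial map with $dF_X\in\h$ for all $X\in V$, then $F=0$.
\end{lemma}

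\begin{proof}
Let $\mathfrak L$ be the space of polynomial vector fields on $V$ whose differential lies everywhere in $\h$. It is a graded Lie algebra $\bigoplus_{k\ge-1}\mathfrak L_k$, where $\mathfrak L_k$ consists of the fields of degree $k+1$. In particular $\mathfrak L_{-1}=V$, $\mathfrak L_0=\h$ and $F\in\mathfrak L_2$.

We claim that $\dim\mathfrak L<\infty$. Its elements are the polynomial solutions of a linear system $\Sigma(\partial)\eta=0$ with constant coefficients, whose symbol at $\phi\in V^*$ is
\[
\Sigma(\phi):V\to\mathfrak{gl}(V)/\h,\qquad v\mapsto\phi\otimes v .
\]
By hypothesis $\Sigma(\phi)$ is injective for $\phi\ne0$. By the Nullstellensatz, the ideal generated by the $n\times n$ minors of $\Sigma$ contains all monomials of some degree $d$. By Cramer's rule each minor, viewed as a differential operator, annihilates every solution. So all solutions have degree less than $d$.

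Now consider the Killing form of $\mathfrak L$. For $\eta\in\mathfrak L_k$ the operator $\ad F\circ\ad\eta$ raises degrees by $k+2>0$, so $F$ lies in the kernel of this form. The kernel is an ideal, so it contains $[X,[Y,F]]=\partial_X\partial_YF\in\h$ for all $X,Y\in V$. However, $\h_0$ acts on $\mathfrak L$ faithfully and by skew-Hermitian operators. Hence the form is negative definite on $\h_0$ and non-degenerate on $\h$. Thus $\partial_X\partial_YF=0$, and $F=0$.
\end{proof}

\begin{proposition}\label{irreducible}
If $V$ is irreducible and $n\neq3$, then $\nb\,\Rb=0$, and $\Theta$ is the differential of a holomorphic isometry fixing $o$.
\end{proposition}

\begin{proof}
Let $\h$ be the complexified holonomy algebra and $\Omega=\tau|_V$. Suppose that $\h$ contains an element $\phi\otimes v$ of rank one. It annihilates $\Omega$, which means that $\phi\wedge\iota_v\Omega=0$. So $\iota_v\Omega$ is decomposable, and $\iota_{e_1}\Omega=b\,e^2\wedge e^3$ with $b\ne0$ in a suitable unitary basis. By Schur's lemma $\|\iota_X\Omega\|$ is the same for all unit vectors $X$. Hence $\iota_{e_2}\Omega$ and $\iota_{e_3}\Omega$, which contain the terms $b\,e^3\wedge e^1$ and $b\,e^1\wedge e^2$, contain no others. Lemma \ref{split}(i), applied to $\operatorname{span}(e_1,e_2,e_3)_\R$, gives $n=3$, a contradiction. So Lemma \ref{prolong} applies to $\h$.

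Fix $Z\in V$. The map $(X_1,X_2,X_3)\mapsto(\nb_{X_1}\Rb)(X_2,\bar Z)X_3$ on $V$ is symmetric in $X_1,X_2$ by \eqref{B2}. It is symmetric in $X_2,X_3$ by the covariant derivative of \eqref{B1}. The associated cubic map $F$ thus has $dF_X=3(\nb_X\Rb)(X,\bar Z)\in\h$, and so $F=0$. By polarisation, conjugation and \eqref{types}, $\nb\,\Rb=0$.

By \eqref{types}, $\Theta$ preserves $T$ and $\Rb$. The connection $\nb$ has the same geodesics as $\nabla$, so it is complete. As its torsion and curvature are parallel and $M$ is simply connected, $\Theta$ extends to an affine automorphism \cite[VI, Theorem 7.8]{KN}. This preserves the parallel tensors $g$ and $J$, because it does so at $o$.
\end{proof}

\section{Homogeneous nearly K\"ahler manifolds}

From now on $M$ is simply connected, irreducible, homogeneous and strict nearly K\"ahler. Let $G$ be the commutator subgroup of the identity component of its group of holomorphic isometries. This group is compact, connected and semisimple. It is transitive, because $M$ is simply connected and fibres with connected fibres over the torus of $G$-orbits. Thus $M=G/K$, where the isotropy group $K$ at $o$ is connected and acts faithfully on $\mathrm T_oM$.

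Let $Q$ be minus the Killing form of $\g$, and identify $\mathrm T_oM$ with the $Q$-orthogonal complement $\m$ of $\kk$. Then $Q|_\m$ defines the \emph{standard metric}. The invariant connection $\nb$ is described by a linear map $\Lambda:\m\to\uu(\m)$, and \cite[X, \S2]{KN}
\begin{equation}\label{nomizu}
T(X,Y)=\Lambda_XY-\Lambda_YX-[X,Y]_\m .
\end{equation}

\begin{lemma}\label{standard}
Write $Q|_\m=\langle S\,\cdot,\cdot\rangle$. If $S$ commutes with $J$, then $S$ is a scalar.
\end{lemma}

\begin{proof}
Let $X,Y,Z\in V$. The vectors $\Lambda_XY$, $\Lambda_YX$ and $SZ$ lie in $V$, and $\langle V,V\rangle=0$. So \eqref{nomizu} gives $\tau(X,Y,SZ)=-Q([X,Y],Z)$. This is alternating, and Lemma \ref{split}(ii) applies.
\end{proof}

\begin{proposition}\label{reducible}
Let $U\subset V$ be an invariant subspace with $c(U)=1$, and let $z$ be equal to $-2J$ on $U_\R$ and to $J$ on $U_\R^\perp$. Then $z=\ad\zeta|_\m$ for some $\zeta$ in the centre of $\kk$. In particular, $M$ is $3$-symmetric.
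\end{proposition}

\begin{proof}
As $z$ commutes with the holonomy, it extends to a $\nb$-parallel tensor field. By \eqref{cU} it annihilates $\tau$, so the $2$-form $\beta=\langle z\,\cdot,\cdot\rangle$ is closed by \eqref{dbeta}. It is also coclosed. Indeed, for an orthonormal basis $\{e_i\}$,
\[
\textstyle\sum_i(\nabla_{e_i}z)e_i=-\frac12\sum_iT(e_i,ze_i),
\]
and the last sum changes sign when each $e_i$ is replaced by $Je_i$. Thus $\beta$ is harmonic, and therefore $G$-invariant.

The pull-back of $\beta$ to $\g$ is a $2$-cocycle with kernel $\kk$. Since $\g$ is semisimple, it equals $Q([\zeta,\cdot],\cdot)$ for some $\zeta\in\g$. Comparing kernels, $\kk$ is the centraliser of $\zeta$, and so $\zeta$ lies in the centre of $\kk$. On $\m$ we have $z=S\circ\ad\zeta$, where $z$ and $\ad\zeta$ are invertible and commute with $J$. By Lemma \ref{standard}, $S$ is a scalar, and after rescaling $\zeta$ we get $z=\ad\zeta|_\m$. The element $\exp(2\pi\zeta/3)\in K$ then has differential $e^{2\pi z/3}=\Theta$.
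\end{proof}

\begin{proposition}\label{six}
If $n=3$, then $M$ is $3$-symmetric.
\end{proposition}

\begin{proof}
The group $K$ preserves the complex volume form $\tau|_V$, so $K\subset\SU(3)$. If $K$ has rank two, it contains the centre of $\SU(3)$, and hence $\Theta$. Otherwise $\dim\kk\in\{0,1,3\}$ and $\dim\g\in\{6,7,9\}$. As $\g$ is semisimple, either $\g=\su_2\oplus\su_2$ and $\kk=0$, or $\g=\su_2\oplus\su_2\oplus\su_2$ and $\kk\cong\su_2$. In the latter case $\kk$ projects isomorphically onto one ideal, and the other two form a complement to $\kk$. In both cases $\SU(2)\times\SU(2)$ acts with an open orbit, and the orbit map is a covering of $M$. So $M=\SU(2)\times\SU(2)$, with a left-invariant structure.

We show that there is only one such structure, up to isomorphism, scale and the sign of $J$. This suffices, since the $3$-symmetric space $\SU(2)^3/\SU(2)$ provides one \cite{G}.

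Let $\g_1\oplus\g_2$ be the Lie algebra of left-invariant fields, with $\g_i\cong\su_2$, and put $\omega=\langle J\cdot,\cdot\rangle$. By \eqref{dbeta} and (a),
\begin{equation}\label{domega}
\cyc\omega([X,Y],Z)=-3\,\omega(T(X,Y),Z).
\end{equation}
Take $X=u_i$ and $Y=Ju_i$, where $\{u_i,Ju_i\}$ is an orthonormal basis, and sum over $i$. This gives $\omega(\sum[u_i,Ju_i],Z)+\tr\ad Z=0$, so $\sum[u_i,Ju_i]=0$. The bracket is injective on $\Lambda^2\g_1\oplus\Lambda^2\g_2$ and zero on $\g_1\wedge\g_2$. Hence the bivector $\sum u_i\wedge Ju_i$, which is inverse to $\omega$, lies in $\g_1\wedge\g_2$. In other words, $\g_1$ and $\g_2$ are Lagrangian. Taking $Z$ in $\g_1$ and in $\g_2$ in \eqref{domega}, we now find
\begin{equation}\label{bracket}
[X,Y]=-3\,T(X,Y)\quad\text{for } X,Y\in\g_1\text{ and for }X,Y\in\g_2 .
\end{equation}

After rescaling $g$, we may therefore orient $\g_1$ so that $T(e_1,e_2)=e_3$ for every oriented orthonormal basis of $\g_1$. As a Lagrangian complement of $\g_1$, the space $\g_2$ has the form $\{AX+JX: X\in\g_1\}$ with $A$ symmetric. Choose the basis so that $Ae_i=a_ie_i$, and put $f_i=a_ie_i+Je_i\in\g_2$. By \eqref{bracket} and (a),
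\[
[e_1,e_2]=-3e_3,\qquad[f_1,f_2]=3(1-a_1a_2)e_3+3(a_1+a_2)Je_3,\qquad[e_i,f_j]=0 .
\]
Since $\nb J=0$, (a) also shows that the Nijenhuis tensor of $J$ equals $4T$. Substituting $Je_i=f_i-a_ie_i$, we obtain
\[
4e_3=[Je_1,Je_2]-[e_1,e_2]-J[Je_1,e_2]-J[e_1,Je_2]=6(1-a_1a_2)e_3 .
\]
So $a_1a_2=\frac13$, and likewise $a_2a_3=a_3a_1=\frac13$. Thus $A=\pm\frac1{\sqrt3}$, and the sign changes with that of $J$. All brackets of the orthonormal basis $\{e_i,Je_i\}$ are now determined.
\end{proof}

If $V$ is reducible, then Proposition \ref{partition} provides a subspace $U$ with $c(U)=1$. Propositions \ref{irreducible}, \ref{reducible} and \ref{six} therefore cover all cases, and we have proved the conjecture of Wolf and Gray.

\begin{corollary}\label{conj}
$M$ is $3$-symmetric.
\end{corollary}

\section{Compact irreducible 3-symmetric spaces}\label{sec:three}

Let $\theta$ be the holomorphic isometry fixing $o$ with differential $\Theta$. Conjugation by $\theta$ is an automorphism $\sigma$ of $G$ of order three. It fixes $K$ pointwise, since $\Theta$ commutes with the isotropy representation, and it acts as $\Theta$ on $\m$. Hence $\kk=\g^\sigma$.

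\begin{proposition}\label{holonomy}
The metric $g$ is a multiple of the standard metric, and the holonomy algebra of $\nb$ is $\kk$. Moreover, either $\g$ is simple, or $\g=\mathfrak l\oplus\mathfrak l\oplus\mathfrak l$ with $\mathfrak l$ simple and $\sigma(X,Y,Z)=(Z,X,Y)$.
\end{proposition}

\begin{proof}
As $\sigma$ preserves $Q$, the endomorphism $S$ commutes with $\Theta$, and hence with $J$. So Lemma \ref{standard} gives the first claim.

Since $\theta$ preserves $\nb$, we have $\Lambda_{\Theta X}=\Theta\Lambda_X\Theta^{-1}=\Lambda_X$, whence $\Lambda=0$. Thus $\nb$ is the canonical connection of $G/K$, whose holonomy algebra is spanned by $[\m,\m]_\kk$ \cite[X, \S4]{KN}. If $A\in\kk$ is $Q$-orthogonal to $[\m,\m]$, then $[A,\m]=0$, and so $A=0$. Hence $[\m,\m]_\kk$ spans $\kk$.

A splitting of $\g$ into two $\sigma$-stable ideals gives an orthogonal splitting $\m=\m'\oplus\m''$, and $T(\m',\m'')=0$ by \eqref{nomizu}. By Lemma \ref{split}(i), one of the ideals lies in $\kk$, and so it is zero. Therefore $\sigma$ permutes the simple ideals of $\g$ transitively.
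\end{proof}

\begin{proposition}\label{centre}
If $V$ has $s$ irreducible summands, the centre of $\kk$ has dimension $s-1$.
\end{proposition}

\begin{proof}
By Schur's lemma, a central element acts on each $V_i$ as a scalar $\sqrt{-1}\,t_i$. It annihilates $\tau$, so $\sum c(V_i)t_i=0$ by \eqref{cU}. The dimension is thus at most $s-1$. Conversely, Proposition \ref{reducible} gives the solution $(-2,1)$ for the partition $(1,2)$, and the solutions $(-2,1,1)$ and $(1,-2,1)$ for the partition $(1,1,1)$.
\end{proof}

We now recall the automorphisms of order three of compact simple Lie algebras, up to conjugacy; see \cite[\S\S3, 5, 6]{WG} or \cite[X, \S5]{He}. The names of the types are those of \cite{GM}.

\smallskip
\noindent\textsf{Type $A_3$:} $\g$ is simple and $\sigma$ is inner. Let $\alpha_1,\dots,\alpha_l$ be simple roots and $\mu=\sum m_i\alpha_i$ the highest root. Then $\sigma$ fixes the Cartan subalgebra, multiplies the root vectors of one or two \emph{marked} simple roots by $e^{2\pi\sqrt{-1}/3}$, and fixes those of the other simple roots. The four possibilities are shown in Table \ref{tab1}. Type $A_3I$ consists of Hermitian symmetric spaces, for which $T=0$. The pairs $(\g,\kk)$ of the other three types are listed in Table \ref{tab2}.

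\smallskip
\noindent\textsf{Type $B_3$:} $\g$ is simple and $\sigma$ is outer. Then $\g=\so_8$ and $\kk$ is $\g_2$ or $\su_3$. The simply connected spaces are $\Spin(8)/\mathrm G_2$ and $\Spin(8)/[\SU(3)/\mathbb Z_3]$.

\smallskip
\noindent\textsf{Type $C_3$:} this is the non-simple case of Proposition \ref{holonomy}, where $\kk\cong\mathfrak l$ is the diagonal.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\toprule
Type & marked roots & simple roots of $\kk$ & $\dim$ of centre of $\kk$\\
\midrule
$A_3I$ & $\alpha_i$, \ $m_i=1$ & unmarked & $1$\\
$A_3II$ & $\alpha_i,\alpha_j$, \ $m_i=m_j=1$ & unmarked & $2$\\
$A_3III$ & $\alpha_i$, \ $m_i=2$ & unmarked & $1$\\
$A_3IV$ & $\alpha_i$, \ $m_i=3$ & unmarked, and $-\mu$ & $0$\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Inner automorphisms of order three}\label{tab1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
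\toprule
Type & $(\g,\kk)$, with $a,b,c\geq1$\\
\midrule
$A_3II$ & $(\su_{a+b+c},\,\mathfrak s(\uu_a\oplus\uu_b\oplus\uu_c))$, \ $(\so_{2a+2},\,\uu_a\oplus\R)$ for $a\ge3$, \ $(\ee_6,\,\so_8\oplus\R^2)$\\[2mm]
$A_3III$ & $(\so_{2a+b},\,\uu_a\oplus\so_b)$ for $a\ge2$, $b\ne2$, \ $(\spp_{a+b},\,\uu_a\oplus\spp_b)$, \ $(\g_2,\,\uu_2)$,\\
& $(\mathfrak f_4,\,\spp_3\oplus\R)$, \ $(\mathfrak f_4,\,\so_7\oplus\R)$, \ $(\ee_6,\,\uu_6)$, \ $(\ee_6,\,\uu_5\oplus\su_2)$, \ $(\ee_7,\,\uu_7)$,\\
& $(\ee_7,\,\so_{12}\oplus\R)$, \ $(\ee_7,\,\so_{10}\oplus\uu_2)$, \ $(\ee_8,\,\ee_7\oplus\R)$, \ $(\ee_8,\,\so_{14}\oplus\R)$\\[2mm]
$A_3IV$ & $(\g_2,\,\su_3)$, \ $(\mathfrak f_4,\,\su_3\oplus\su_3)$, \ $(\ee_6,\,\su_3\oplus\su_3\oplus\su_3)$,\\
& $(\ee_7,\,\su_3\oplus\su_6)$, \ $(\ee_8,\,\su_3\oplus\ee_6)$, \ $(\ee_8,\,\su_9)$\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Non-symmetric pairs of Type $A_3$}\label{tab2}
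\end{table}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{deRham} we may assume that $M$ is irreducible. By Corollary \ref{conj} and Proposition \ref{holonomy}, it is a compact $3$-symmetric space $G/K$ with a multiple of the standard metric, and its holonomy and isotropy representations coincide. Type $A_3I$ is excluded by strictness. Proposition \ref{centre} then gives $s=3$ for Type $A_3II$, $s=2$ for Type $A_3III$, and $s=1$ for Types $A_3IV$, $B_3$ and $C_3$.

We need one remark on real forms. Let $U\subset V$ be irreducible. If $U_\R$ has a proper non-zero invariant subspace $\mathcal E$, then $U_\R=\mathcal E\oplus J\mathcal E$ and $U\cong\mathcal E\otimes\C\cong\bar U$. Conversely, such an $\mathcal E$ exists if $U$ is the complexification of a real module. When $\sigma$ is inner, the weights of $U$ and of $\bar U$ are disjoint sets of roots of $\g$, so $U_\R$ is real irreducible.

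\emph{The case $s=1$.} For Type $A_3IV$, the remark shows that $\mathrm T_oM$ is real irreducible, and the only six-dimensional space of this type is $\mathrm G_2/\SU(3)$. For $(\so_8,\su_3)$ we have $\dim V=10$. A self-conjugate irreducible $\su_3$-module has highest weight $(p,p)$ and dimension $(p+1)^3$, so again $\mathrm T_oM$ is real irreducible. These spaces are of NK Type I.

For $(\so_8,\g_2)$, $V$ is the irreducible module of dimension $7$, which is $\R^7\otimes\C$. For Type $C_3$, projection to the first ideal gives $V\cong\mathfrak l\otimes\C$. These spaces are of NK Type II.

\emph{The case $s\geq2$.} Choose a summand $U$ with $c(U)=1$, and let $\mathcal V$ and $\mathcal H$ be the parallel distributions determined by $U_\R$ and $U_\R^\perp$. By \eqref{cU}, $T(\mathcal V,\mathcal V)=0$ and $T(\mathcal H,\mathcal H)\subset\mathcal V$, and equality holds by strictness. So the torsion is special algebraic. If $s=3$, then $\mathcal H$ is complex reducible, and $M$ is of NK Type III.

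If $s=2$, then $\mathcal H$ is complex irreducible, and hence real irreducible by the remark. Take $\zeta$ as in Proposition \ref{reducible}. Conjugation by $\exp\pi\zeta$ is an involution of $G$, acting as $1$ on $\kk\oplus U_\R$ and as $-1$ on $U_\R^\perp$. Let $L$ be the identity component of its fixed group. The fibres of $G/K\to G/L$ are the leaves of $\mathcal V$, and this map is a Riemannian submersion for the standard metrics. It is therefore the canonical fibration, and its base $G/L$ is symmetric. So $M$ is of NK Type IV.

Finally, the four classes are mutually exclusive. NK Types I and II have $s=1$ and differ by real reducibility. For any special algebraic splitting, $T(\mathcal V,\mathcal V)=0$ forces $c=1$ on $\mathcal V$. Then $\mathcal V$ is complex irreducible and $\mathcal H$ has $s-1$ summands, so NK Types III and IV require $s=3$ and $s=2$ respectively. This gives the four equivalences. \qed

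\end{document}
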